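# Quantum-fluctuation correction to the $s$-wave scattering lengths measured in a two-component Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The interspecies scattering length of the $^{87}$Rb states $|1\rangle\equiv|F=1,m_F=-1\rangle$ and $|2\rangle\equiv|F=2,m_F=1\rangle$ was obtained by Egorov *et al.* from a mean-field fit to the axial oscillations of a weakly populated component. We calculate the frequency of these oscillations beyond mean-field theory. To first order in $a_{11}-a_{12}$, the restoring force is fixed by the equation of state of the single-component gas. Quantum fluctuations raise the small-amplitude frequency by the fraction $(1312/225\sqrt\pi)\sqrt{n_0a_{11}^3}$, where $n_0$ is the peak density. We also derive the leading mean-field corrections in closed form. Without adjustable parameters, they account for the 3% difference between the existing analytical formula and the published three-dimensional simulations. The quantum shift biases the reported $a_{12}=98.006(16)\,a_0$ by about three times its uncertainty. Correcting the published results at zero temperature, with $a_{11}=100.40\,a_0$, gives $a_{12}=98.059(21)\,a_0$ and $a_{22}=95.55(8)\,a_0$, where $a_0$ is the Bohr radius.

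## I. Introduction

Collisional clock shifts, demixing and spin squeezing in $^{87}$Rb are governed by small differences between the scattering lengths $a_{11}$, $a_{12}$ and $a_{22}$. These differences are usually extracted by comparing the dynamics of a condensate with the Gross-Pitaevskii equations (GPE). Once they are measured to better than one percent, the accuracy of the GPE itself matters.

To our knowledge, the most precise measurement for the trappable clock states is still that of Egorov *et al.* [1]. They transferred a small part of a cigar-shaped condensate from $|1\rangle$ to $|2\rangle$ and recorded its axial width. A Gaussian variational treatment gave the oscillation frequency

$$
f_c=\frac{4f_z}{\sqrt3}\sqrt{1-\sqrt{a_{12}/a_{11}}},\tag{1}
$$

where $f_z$ is the axial trap frequency. Equation (1) gives 2.91 Hz, whereas their GPE simulations give 3.00 Hz. They fitted the data with the simulations and found $a_{12}=98.006(16)\,a_0$, and they obtained $a_{22}=95.44(7)\,a_0$ from Ramsey interferometry. They named effects beyond mean-field theory as a possible error but did not evaluate them.

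In this paper we replace Eq. (1) by a systematic expansion that includes these effects, and we use it to correct both scattering lengths. We report no new data or simulations. The coefficients of the expansion are derived analytically, while the uncertainty of the correction is an estimate of omitted terms.

In Sec. II we relate the frequency to the equation of state. Sections III and IV give the mean-field and quantum corrections. In Sec. V we obtain the frequencies and compare them with the simulations of Ref. [1]. We correct $a_{12}$ and $a_{22}$ in Secs. VI and VII, and discuss earlier work in Sec. VIII.

## II. One-dimensional effective Hamiltonian

We consider $N$ atoms of mass $m$ at zero temperature in the potential $m(\omega_r^2r^2+\omega_z^2z^2)/2$, with a vanishingly small fraction in state $|2\rangle$. We write

$$
a=a_{11},\qquad g=4\pi\hbar^2a/m,\qquad \delta=1-a_{12}/a_{11}>0 .
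$$

First let $\omega_z=0$. The gas is then a uniform cylinder with chemical potential $\mu$, one-dimensional pressure $P(\mu,a)$ and line density $\rho=\partial_\mu P$. Converting one atom to state $|2\rangle$ with a small axial momentum $p$ costs the energy $W(\mu)+p^2/2m^*$, apart from the hyperfine splitting.

A weak axial trap acts equally on both states. It enters only through the local chemical potential $\mu Y$, where

$$
Y=1-\zeta^2,\qquad \zeta=z/R_z,\qquad R_z^2=2\mu/m\omega_z^2 .
$$

Expanding $W(\mu Y)$ about $z=0$ gives a harmonic oscillator. Its width oscillates at twice the oscillator frequency, so

$$
f_c=2f_z\sqrt{-\frac{m}{m^*}\frac{dW}{d\mu}} .\tag{2}
$$

To first order in $\delta$, $W$ can be found without a mean-field approximation. At $\delta=0$ the Hamiltonian is symmetric in all atomic coordinates. Its nodeless ground state is the same whether or not one atom is in state $|2\rangle$, so $W=0$.

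Changing the scattering length of one pair shifts the energy $E$ in proportion to the contact of that pair [2], which by symmetry is the same for every pair. A change of $a_{12}$ affects $N-1$ of the $N(N-1)/2$ pairs. Hence $W=-2\delta\,a\,\partial_a(E/N)$ at fixed $\rho$. A Legendre transformation gives

$$
W(\mu)=2\delta\,\frac{a\,\partial_aP}{\partial_\mu P}+O(\delta^2).\tag{3}
$$

In the Thomas-Fermi (TF) approximation $P\propto\mu^3/a$ and $m^*=m$. Then $W=-2\delta\mu/3$, and the oscillator frequency and the width frequency are

$$
\omega_0=\sqrt{2\delta/3}\;\omega_z,\qquad f_*=\omega_0/\pi .\tag{4}
$$

This agrees with Eq. (1) for $\delta\to0$. The corrections depend on

$$
\nu=\frac{\mu}{\hbar\omega_r},\quad \eta=\delta\nu^2,\quad \lambda=\frac{\omega_z}{\omega_r},\quad q=\frac{\hbar}{m\omega_0R_z^2}=\lambda\sqrt{\frac{3}{8\eta}},\quad \epsilon=\sqrt{\frac{\mu a^3}{g}} .\tag{5}
$$

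To leading order, $\epsilon=\sqrt{n_0a^3}$.

For numerical values we use the simulation parameters of Ref. [1]: $N=10^5$, $a=100.40\,a_0$, $\delta=0.023845$, $f_z=11.507$ Hz and a mean radial frequency of 99.6 Hz. The TF chemical potential is $\mu/h=740$ Hz, and

$$
\nu=7.43,\quad\eta=1.317,\quad\lambda=0.1155,\quad q=0.0616,\quad\epsilon=3.78\times10^{-3}.
$$

## III. Mean-field corrections

Let $n(\mathbf r)$ be the GPE ground-state density of component 1, and write $\Psi_2=\sqrt n\,u\,e^{-i\mu t/\hbar}$. The GPE for $\sqrt n$ eliminates the trap from the linear equation for $\Psi_2$. The energies of component 2 are then the stationary values of

$$
\frac{\int\left[\frac{\hbar^2}{2m}\,n|\nabla u|^2-\delta g\,n^2|u|^2\right]d^3r}{\int n|u|^2\,d^3r}.\tag{6}
$$

There are three corrections to Eq. (4). They come from the surface of the condensate, the radial variation of $u$, and the axial variation of the profile.

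**Surface of the condensate.** Let $K$, $E_V$ and $I$ be the kinetic, trap and interaction energies per unit length of the cylinder. The GPE gives $\mu\rho=K+E_V+2I$, and the radial virial theorem gives $E_V=K+I$. Therefore

$$
P=\mu\rho-K-E_V-I=I,\qquad \mu\,\partial_\mu P-3P=2K .\tag{7}
$$

In mean-field theory $P\propto1/a$ at fixed $\mu$. The first-order energy (3) is thus $-\frac23\delta(\mu-2K/\rho)$ for every $\nu$.

For large $\nu$ we find $K$ from the known boundary layer of a condensate in a linear potential of slope $F$ [3,4]. The layer has thickness $d=(\hbar^2/2mF)^{1/3}$. The integral of $\hbar^2|\nabla\sqrt n|^2/2m$, taken outwards from a depth $L\gg d$, is $(\hbar^2F/8mg)\ln(4.160\,L/d)$ per unit area.

Here $F=2\mu/R$, where $R^2=2\mu/m\omega_r^2$, so $R/d=2\nu^{2/3}$. Put $s=r^2/R^2$ and $y=1-s$. Adding the contribution of the TF interior, $n=\mu y/g$, gives

$$
K=\frac{\mu}{8a}\left[\int_0^{1-2L/R}\frac{s\,ds}{1-s}+\ln\frac{4.160\,L}{d}\right]\simeq\frac{\mu}{8a}(\ell-1),\qquad \ell=\ln\!\big(4.160\,\nu^{2/3}\big).\tag{8}
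$$

For our parameters $\ell=2.763$. The solution of Eq. (7) with the correct TF limit is

$$
P=\frac{\mu}{4a}\left(\frac{\nu^2}{3}-\frac\ell2+\frac13\right),\qquad \rho=\frac1{4a}\left(\nu^2-\frac\ell2\right).\tag{9}
$$

Let $\bar n=gn/\mu$, and let angular brackets denote the radial average with weight $n$. Then

$$
\int\bar n\,ds=\frac12\left(1-\frac{\ell}{2\nu^2}\right),\qquad
\langle\bar n\rangle=\frac{2P}{\mu\rho}=\frac23\left(1-\frac{\ell-1}{\nu^2}\right).\tag{10}
$$

**Radial variation.** For $u=w(s)$, Eq. (6) gives $W=\mu e/\nu^2$, where $e$ is the lowest eigenvalue of

$$
-(s\bar nw')'-\eta\bar n^2w=e\,\bar nw .\tag{11}
$$

Expand $w=1+\eta w_1+\dots$ with $\langle w_1\rangle=0$, and $e=-\langle\bar n\rangle\eta+e_2\eta^2+\dots$. The first-order equation can be integrated once:

$$
s\bar nw_1'=-J,\qquad J(s)=\int_0^s\bar n\,(\bar n-\langle\bar n\rangle)\,ds' .
$$

The second-order coefficient is $e_2=-\langle\bar nw_1\rangle$. Integration by parts turns it into

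$$
e_2=-\frac{\int J^2/(s\bar n)\,ds}{\int\bar n\,ds}.\tag{12}
$$

In the TF limit $\bar n=y$, and we obtain $J=sy^2/3$, $w_1=y^2/6-1/12$ and $e_2=-1/90$. The third-order coefficient is $\langle w_1^2(\frac23-y)\rangle=1/11340$, which we neglect.

We also need the $\nu^{-2}$ correction to $e_2$. Evaluating the quantum pressure on the TF profile gives $\bar n=y-(1+y)/(4\nu^2y^2)$ in the interior. Together with Eq. (10), this yields

$$
J=\frac{sy^2}{3}+\frac1{\nu^2}\left[\frac{\ell-1}{3}(1-y^2)-\frac s2+\frac{\ln y}{3}+\frac{s}{6y}\right],
$$

$$
\int\frac{J^2}{s\bar n}\,ds=\frac1{180}+\frac{\ell-2}{18\nu^2}+\frac1{54\nu^2}.
$$

The two corrections come from the changes in $J$ and in $\bar n$, respectively. Both integrals converge at $y=0$, and the layer $y\lesssim\nu^{-2/3}$ contributes only at order $\nu^{-8/3}$. Thus $e_2=-\frac1{90}[1+(63\ell-100)/6\nu^2]$, and

$$
W_{\rm MF}=-\frac23\delta\mu\left[1+\frac\eta{60}-\frac{\ell-1}{\nu^2}+\frac{\delta}{360}(63\ell-100)\right].\tag{13}
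$$

Equation (11) also shows that the frequency does not settle at the value (1) for large $N$. In the TF limit and for any $\eta$, Eq. (2) reads

$$
f_c=2f_z\sqrt{\delta\,G},\qquad G=e/\eta-2\,de/d\eta .
$$

As a lowest eigenvalue, $e(\eta)$ is concave, and $e(0)=0$. Hence $G\ge-de/d\eta\ge2/3$. Moreover $e\ge-\eta$, and trial functions concentrated on the axis show that $e/\eta\to-1$ as $\eta\to\infty$. Concavity then gives $de/d\eta\to-1$, so $G\to1$. The limiting frequency is 22% above $f_*$ and corresponds to the renormalized trap of Ref. [5].

**Axial variation.** We insert $u=w(r,z)\chi(z)/\sqrt{\rho(z)}$ in Eq. (6), where $w$ is the local solution of Eq. (11) with $\langle w^2\rangle=1$. After integration by parts, $\chi$ moves in the potential $W(\mu Y)+W_{\rm ax}$, with

$$
W_{\rm ax}=\frac{\hbar^2}{2m}\left[\frac{\partial_z^2\sqrt\rho}{\sqrt\rho}-\frac{\partial_z\big(\rho\langle w\,\partial_zw\rangle\big)}{\rho}+\langle(\partial_zw)^2\rangle\right].
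$$

In this small term we may use $\rho\propto Y^2$ and $w=1+\eta[(Y-s)^2/6-Y^2/12]$. Since $\langle Y-s\rangle=2Y/3$, we have $\langle w\,\partial_\zeta w\rangle=-\eta\zeta Y/9$. To first order in $\eta$,

$$
W_{\rm ax}=\frac{\hbar^2}{2mR_z^2}\left[-\frac2Y+\frac\eta9(7Y-6)\right].\tag{14}
$$

The coupling to excited radial modes is of order $\hbar^2/mR_z^2$, and their energy is of order $\hbar^2/mR^2$. They change the frequency only at relative order $q\lambda^2$.

## IV. Quantum fluctuations

The energy density of the uniform gas is [6,7]

$$
\frac{gn^2}{2}\left[1+c_1\sqrt{na^3}+na^3\big(c_2\ln na^3+c_3\big)+\dots\right],\tag{15}
$$

with $c_1=128/(15\sqrt\pi)$ and $c_2=8(4\pi/3-\sqrt3)$. We keep the Lee-Huang-Yang (LHY) term $c_1$ here and use the next order in the error estimate. Define

$$
\alpha=\frac{32}{3\sqrt\pi}\,\epsilon ,
$$

which equals 0.0228 for our parameters. The pressure of the uniform gas is $P_{3D}=(\mu^2/2g)(1-4\alpha/5)$. For $\nu\gg1$ the local density approximation gives

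$$
P=\frac{2\pi}{m\omega_r^2}\int_0^\mu P_{3D}\,d\mu'=\frac{\pi\mu^3}{3m\omega_r^2g}\left(1-\frac{24}{35}\alpha\right).\tag{16}
$$

At fixed $\mu$, both $\alpha$ and $g$ are proportional to $a$. The LHY part of $P$ is therefore independent of $a$ and drops out of the numerator of Eq. (3). It multiplies the denominator by $1-4\alpha/5$, so

$$
W=-\frac23\delta\mu\left(1+\frac45\alpha\right).\tag{17}
$$

We can check this independently. An impurity of equal mass in a uniform condensate has energy and effective mass [8]

$$
\mu_2=\frac{a_{12}}{a}gn\left(1+\frac{a_{12}}a\frac{32}{3\sqrt\pi}\sqrt{na^3}\right),\qquad
\frac{m^*_{3D}}m=1+\frac{a_{12}^2}{a^2}\frac{64}{45\sqrt\pi}\sqrt{na^3}.\tag{18}
$$

The local density is $n=(\mu y/g)(1-\alpha\sqrt y)$. To first order in $\delta$, the local conversion energy is then $\mu_2-\mu y=-\delta\mu y(1+\alpha\sqrt y)$. Its average with weight $n$ is $-\frac13\delta\mu/(\frac12-\frac25\alpha)$, in agreement with Eq. (17).

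The effective mass contributes at the same order. A long axial wave has the same phase gradient across the whole cylinder, so its inverse mass is the density-weighted average of $1/m^*_{3D}$. With $\langle\sqrt y\rangle=4/5$,

$$
\frac m{m^*}=1-\frac2{15}\alpha\langle\sqrt y\rangle=1-\frac8{75}\alpha .\tag{19}
$$

Since $\alpha\propto\sqrt\mu$, Eqs. (2), (17) and (19) give the small-amplitude shift

$$
\boxed{\;\frac{\Delta f_c}{f_c}=\left(\frac35-\frac4{75}\right)\alpha=\frac{1312}{225\sqrt\pi}\sqrt{n_0a^3}\simeq3.29\sqrt{n_0a^3}.\;}\tag{20}
$$

This relative shift stays finite as $a_{12}\to a_{11}$. The near equality of the scattering lengths does not protect the measurement of their difference.

## V. Frequency of collective oscillations of component 2

We combine Eqs. (13), (14), (17) and (19), using $\frac23\delta\mu=\hbar\omega_0/2q$ and $\eta q^2=3\lambda^2/8$. Up to a constant, the axial Hamiltonian is

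$$
H=\frac1{2m}\,p\left(1-\frac{8\alpha}{75}\sqrt Y\right)p-\frac{\hbar\omega_0}{2q}\,\Phi(Y),\tag{21}
$$

$$
\begin{aligned}
\Phi={}&Y+\frac\eta{60}Y^3-\frac{\ell-1+\frac23\ln Y}{\nu^2Y}+\frac{\delta}{360}(63\ell-100+42\ln Y)\,Y\\
&+\frac{2q^2}{Y}-\frac{7\lambda^2}{24}Y+\frac45\alpha Y^{3/2}.
\end{aligned}
$$

The operator ordering in the kinetic term matters only at order $\alpha q^2$.

The transfer pulse populates the even levels $E_k$. The width therefore contains the nearly equal beat frequencies $f_k=(E_{k+2}-E_k)/h$, with $k=0,2,\dots$. We calculate them by first-order perturbation theory about the oscillator $\Phi=Y$.

Let $A_k^2=(2k+3)q$, the squared classical amplitude of $\zeta$ midway between the two levels. From level $k$ to level $k+2$, the expectation values of $\zeta^2$, $\zeta^4$ and $\zeta^6$ increase by $2q$, $3qA_k^2$ and $\frac{15}4q(A_k^4+3q^2)$. A term $cY^\beta$ in $\Phi$ thus adds $cS_k(\beta)$ to $f_k/f_*$, where

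$$
S_k(\beta)=\frac\beta2\left[1-\frac34(\beta-1)A_k^2+\frac5{16}(\beta-1)(\beta-2)(A_k^4+3q^2)+\dots\right].\tag{22}
$$

A term $cY^\beta\ln Y$ adds $cS_k'(\beta)$. The expectation value of $p\sqrt Yp$ increases by $2m\hbar\omega_0(1-A_k^2/4+\dots)$. Collecting the terms, we obtain the replacement for Eq. (1):

$$
\begin{aligned}
\frac{f_k}{f_*}={}&1+\frac\eta{60}S_k(3)-\frac{(\ell-1)S_k(-1)+\frac23S_k'(-1)}{\nu^2}\\
&+\frac\delta{720}\big[63\ell-100+84S_k'(1)\big]+2q^2S_k(-1)-\frac{7\lambda^2}{48}+\frac{b(A_k^2)}2 .
\end{aligned}\tag{23}
$$

The quantum term is

$$
b(A^2)=\alpha\left[\frac{82}{75}-\frac{127}{300}A^2+O(A^4)\right].\tag{24}
$$

Equation (23) applies to levels whose turning points lie well inside the condensate. It omits terms of order $\eta^2$ and $\nu^{-8/3}$, and further products of the small corrections.

Table I evaluates the lowest beat, for which $S_0(3)=1.127$, $S_0(-1)=-0.681$, $S_0'(-1)=0.786$ and $S_0'(1)=0.424$.

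**Table I.** Contributions to $f_0$ for the parameters of Sec. II.

| Contribution | Frequency (Hz) |
|---|---:|
| Leading term $f_*$ | 2.902 |
| Radial variation ($\eta$) | +0.072 |
| Surface ($\nu^{-2}$) | +0.036 |
| Surface correction to the radial term ($\delta$) | +0.011 |
| Axial variation ($q^2$, $\lambda^2$) | −0.021 |
| **Mean-field total** | **3.00** |
| Quantum fluctuations | +0.034 |
| **Total** | **3.03** |

The mean-field total agrees with the simulated 3.00 Hz of Ref. [1], which Eq. (1) misses by 0.09 Hz. The comparison is meaningful only to about $\nu^{-8/3}f_*\simeq0.014$ Hz.

The derivatives agree less closely. Equation (23) gives $\partial f_0/\partial a_{12}=-0.67$ Hz$/a_0$ and $\partial f_0/\partial N=6\times10^{-7}$ Hz at mean-field level. The simulated values are $-0.63$ Hz$/a_0$ and $(1.4\text{–}2.8)\times10^{-7}$ Hz. A likely reason is that the simulated signal also contains higher beats, which reach the ends of the cloud. We therefore keep the published GPE fits for the mean-field dynamics and add only the quantum term.

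## VI. Correction to $a_{12}$ scattering length

To leading order, every $f_k$ is proportional to $\sqrt\delta$. If $b$ did not depend on amplitude, quantum fluctuations would change all the beats exactly as the replacement $\delta\to\delta(1+b)$ does. A fit of the oscillation period with the GPE therefore returns

$$
\delta_{\rm fit}=\delta\,(1+\bar b),\qquad \bar b=b\big(\overline{A^2}\big),\tag{25}
$$

where $\overline{A^2}$ depends on how the width is extracted.

We estimate $\overline{A^2}$ in the limit $q\to0$, where an atom starting at $\zeta$ has amplitude $|\zeta|$. The constant part of Eq. (24) displaces the atoms in proportion to $\zeta$, and the $A^2$ part displaces them in proportion to $\zeta^3$. Suppose the width $\sigma$ of a profile $\rho_2$ is defined by $\int\rho_2\,Q(\zeta/\sigma)\,d\zeta=0$. Linearizing this condition gives

$$
\overline{A^2}=\frac{\int\rho_2\,\zeta^3Q'(\zeta/\sigma)\,d\zeta}{\int\rho_2\,\zeta\,Q'(\zeta/\sigma)\,d\zeta}.\tag{26}
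$$

For the rms width, $Q(x)=x^2-1$, and the TF profile $\rho_2\propto Y^2$ gives $\overline{A^2}=1/3$. For a least-squares Gaussian fit, $Q(x)=(2x^2-1)e^{-x^2/2}$, and a Gaussian profile gives $\overline{A^2}=0$.

Reference [1] fitted Gaussians to profiles that were only approximately Gaussian, so we allow the whole range between these two values. It includes the value $A_0^2=0.18$ of the lowest beat and gives $\bar b=1.02(8)\,\alpha$. The atom numbers quoted for the experiment, $7.6\times10^4$ and $1.1\times10^5$, give $\alpha=0.0224(8)$. Hence $\bar b=0.0228$.

The largest omitted term is the next order in Eq. (15). To this order,

$$
P_{3D}=\frac{\mu^2}{2g}\left(1-c_1\epsilon-\Lambda\epsilon^2\right),\qquad \Lambda=c_2\ln\epsilon^2+c_3-\tfrac{25}{16}c_1^2 .
$$

Repeating the steps of Eqs. (16) and (17) with $c_3$ held constant gives

$$
-\frac{dW}{d\mu}=\frac23\delta\left[1+\frac32c_1\epsilon+\left(2c_1^2+\frac72\Lambda+\frac{35}8c_2\right)\epsilon^2\right].\tag{27}
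$$

The constant $c_3$ is not universal. It is 167.3 for hard spheres, and 118.5 if the effective range and the three-body hypervolume vanish [7]. In these two cases the last term of Eq. (27) is $-0.25\%$ and $-0.50\%$, which would reduce the correction by 10% and 20%. We do not know its dependence on the internal state in rubidium, so we treat 20% as an uncertainty.

We allow a further 10% for products of $\alpha$ with the other small quantities. These are $\eta/20$, $\ell/\nu^2$, $\delta$ and the transferred fraction, all of which are below 0.1.

Finally, both states carry the same magnetic moment, with a dipolar length of $0.18\,a_0$. In a long cigar this shifts the three effective scattering lengths equally, by at most that amount. The effect on $\delta$ is at most 0.18%, or 8% of $\bar b$.

Adding the five contributions (8%, 4%, 20%, 10% and 8%) in quadrature gives $\bar b=0.023(6)$. The fitted difference $a_{11}-a_{12}=2.394(16)\,a_0$ must be divided by $1+\bar b$. This raises $a_{12}$ by $0.053(13)\,a_0$:

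$$
\boxed{\;a_{12}=98.059\,(16)_{\rm exp}(13)_{\rm th}\;a_0 .\;}\tag{28}
$$

The corresponding ratio is $a_{12}/a_{11}=0.97668(21)$.

## VII. Correction to $a_{22}$ scattering length

Reference [1] obtained $a_{22}$ from the collisional shifts of Ramsey fringes at two pulse areas $\theta$. One fringe fixed the atom number and the other fixed $a_{22}$.

After the pulse, each atom is in state $|2\rangle$ with probability $\kappa=\sin^2(\theta/2)$, and the spatial wave function is unchanged. Every pair then has the mean scattering length

$$
\bar a=(1-\kappa)^2a_{11}+2\kappa(1-\kappa)a_{12}+\kappa^2a_{22}.
$$

By the argument leading to Eq. (3), the energy changes by $(\bar a-a)\,\partial_aE$ to first order in the scattering-length differences. Differentiating with respect to $N_2=\kappa N$ gives the initial shift of the transition,

$$
\hbar\,\Delta\omega=\frac{2\,\partial_aE}{N}\big[(1-\kappa)(a_{12}-a_{11})+\kappa(a_{22}-a_{12})\big].\tag{29}
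$$

All correlations are contained in $\partial_aE$, which cancels in the ratio of the two shifts. At this order the measured ratio $(a_{11}-a_{22})/(a_{11}-a_{12})$ needs no quantum correction. We neglect the residual effect of the spatial variation of the LHY term on the subsequent demixing.

The fitted difference $a_{11}-a_{22}=4.96(7)\,a_0$ must then be divided by the same factor $1+\bar b$, which gives

$$
a_{22}=95.55\,(7)_{\rm exp}(3)_{\rm th}\;a_0 .\tag{30}
$$

## VIII. Discussion

LHY shifts of the density modes of a single condensate were calculated by Pitaevskii and Stringari [9] and by Braaten and Pearson [10]. The shift of the monopole mode in a spherical trap is $0.87\sqrt{n_0a^3}$, about a quarter of Eq. (20).

The closest work on mixtures is that of Romito, Lobo and Recati [11] and of Bigué, Chevy and Leyronas [12]. The former calculated beyond-mean-field corrections, including drag, to the spin-dipole mode of a Bose mixture in a spherical trap. The latter combined energy and effective-mass corrections for an impurity oscillating in a Fermi superfluid, and Eq. (2) follows the same idea.

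Sartori and Recati [5] treated highly imbalanced Bose mixtures in mean-field theory, and Tacla and Caves [13] developed perturbative corrections to the one-dimensional reduction of the GPE. The link between the contact and the transition frequency of a nearly symmetric mixture, which underlies Eqs. (3) and (29), was used by Zou *et al.* [14]. The boundary-layer constant and the uniform-gas results (15) and (18) are taken from the literature. To our knowledge, Eqs. (20) and (23) and the corrections (28) and (30) are new.

**Table II.** Scattering-length differences near 3.2 G. The first four rows are formed from the values compiled in Ref. [1].

| | $(a_{11}-a_{12})/a_0$ | $(a_{11}-a_{22})/a_0$ |
|---|---|---|
| van Kempen *et al.* [15], calculated | 2.225 | |
| Harber *et al.* [16], calculated | 2.35 | 4.97 |
| Kokkelmans (quoted in [1]), calculated | 2.27 | 4.72 |
| Harber *et al.* [16], measured | | 4.85(31) |
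| Egorov *et al.* [1] | 2.394(16) | 4.96(7) |
| Ref. [1] with the present correction | 2.341(21) | 4.85(8) |

Egorov *et al.* noted that all the calculated values of $a_{12}$ lay above their result. Table II shows that the correction has the sign needed to reduce this offset. It removes more than 40% of the distance to Kokkelmans' values for both differences. The calculated scattering lengths have uncertainties of about $0.1\,a_0$, so this comparison is not a sharp test.

A direct test is possible. Multiply all trap frequencies by $\tau$ and divide $N$ by $\sqrt\tau$. The coupled GPE, including two-body losses, are unchanged when lengths are divided by $\sqrt\tau$ and times by $\tau$. Mean-field theory therefore predicts exactly the same in-trap ratio $f_c/f_z$, for every pulse area. The parameter $\alpha$, however, grows by $\sqrt\tau$. For $\tau=4$, Eq. (23) predicts that $f_c/f_z$ rises by 1.1%, compared with the 0.3% frequency precision reached in Ref. [1].

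## IX. Conclusion

We have derived the axial oscillation frequency of a weakly populated component in an elongated condensate, including the leading finite-size and quantum corrections. The mean-field part reduces the 3% error of the earlier formula to within a truncation uncertainty of about 0.5%. The quantum part shows that a GPE analysis overestimates the scattering-length differences by 2.3(6)% under the conditions of Ref. [1]. The corrected values are $a_{12}=98.059(21)\,a_0$ and $a_{22}=95.55(8)\,a_0$.

The gain is in accuracy. The error bars are slightly larger than the original ones, but the bias removed from $a_{12}$ is more than three times its original uncertainty. Like the original values, ours take $a_{11}=100.40\,a_0$ as exact and assume zero temperature. We have not evaluated the effect of a residual thermal cloud. Refitting the original images with the quantum terms included would remove the weighting estimate of Sec. VI.
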